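# A short proof of Gateva-Ivanova's characterization of involutive square-free Yang–Baxter solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gateva-Ivanova's theorem lists twelve equivalent conditions on a finite square-free solution of the Yang–Baxter equation, the first being involutivity. It also states that they make the associated algebra a Koszul, Artin–Schelter regular Noetherian domain. We give a short proof of the whole theorem that quotes no result about Yang–Baxter solutions or their algebras. One step, a trace inequality for the Koszul dual, also closes a gap in the original proof.

## 1. The theorem

Let $X$ be a set of size $n\ge1$, and let $r(x,y)=(\lambda_xy,\rho_yx)$ be a bijection of $X^2$. Put $r_1=r\times\mathrm{id}$ and $r_2=\mathrm{id}\times r$. In Sections 1–4 we assume that $r$ is

- *nondegenerate*: all $\lambda_x$ and $\rho_x$ are permutations of $X$;
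- *square-free*: $r(x,x)=(x,x)$ for all $x$;
- *braided*: $r_1r_2r_1=r_2r_1r_2$.

Let $S$ be the monoid generated by $X$ with relations $xy=x'y'$ whenever $r(x,y)=(x',y')$. Let $A=kS$ over an arbitrary field $k$, and let $A^!$ be its quadratic dual. Write $h_m=\dim A_m$ and $h^!_m=\dim A^!_m$. Let $p$ be the least common multiple of the orders of all $\lambda_x$ and $\rho_x$.

**Theorem A** ([GI, Theorem 5.5]). *The following are equivalent.*

1. $r^2=\mathrm{id}$.
2. $\rho_x=\lambda_x^{-1}$ for all $x$.
3. $A$ has Hilbert series $(1-z)^{-n}$.
4. $A$ is a binomial skew polynomial ring for some order on $X$.
5. $h_2=\binom{n+1}2$.
6. $h_3=\binom{n+2}3$.
7. $h^!_3=\binom n3$.
8. $\operatorname{GKdim}A=n$.
9. For $a,x,y\in X$, the equality $ax^p=ay^p$ in $S$ implies $x=y$.
10. For $a,b,x,y\in X$, each of the equalities $axx=byy$ and $xxa=yyb$ in $S$ implies $a=b$ and $x=y$.
11. $S$ is cancellative.
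12. $A$ is a domain.

*When they hold, $A$ is Koszul, a Noetherian domain, and a PBW Artin–Schelter regular algebra of global dimension $n$.*

Condition (4) means the following. There is one defining relation $xy=x'y'$ for each pair $x>y$, and it has $x'<x$ and $x'<y'$. Every increasing pair occurs as a right-hand side. The ordered monomials form a basis, so $A$ is PBW.

Artin–Schelter regularity means polynomial growth, finite global dimension $d$, and that $\operatorname{Ext}^i_A(k,A)$ is $k$ for $i=d$ and zero otherwise.

### Previous proofs

The proof in [GI] quotes earlier theorems for the consequences of (1).

- The homological properties and (12) come from Gateva-Ivanova and Van den Bergh [GV]. They in turn use results of Tate–Van den Bergh on algebras of I-type, of Stafford–Zhang on graded Noetherian PI rings, and of Levasseur on Auslander-regular algebras.
- Condition (4) rests on Rump's decomposition theorem [Ru]. See [GI12] for the combined statement.

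The simplest earlier treatment of the converse that I know is by Jespers, Kubat and Van Antwerpen [JKV, Theorem 4.5]. It covers (8), (11) and (12), even without square-freeness, using the derived solution, a bijective cocycle onto its monoid, and dimension theory of PI algebras. See [CJO] for (5) and [CJKV] for further generalizations.

For (7) I know only the argument in [GI, Proposition 4.8]. It has a gap, explained at the end of Section 3.

### What is new

The contribution is a proof of all of Theorem A from two elementary lemmas and textbook facts. It needs no derived solution, braided monoid, PI theory or Auslander condition.

- The minimal resolution of $k$ over $A$ and its dual are identified with the ordinary Koszul complex and its dual. This gives all the homological claims. The domain property follows from a Hilbert series count.
- Condition (7) is handled by the inequality $3h^!_3\ge n(h^!_2-n+1)$, which appears to be new.
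- Rump's theorem is proved in two paragraphs, rather than assumed. I claim no priority for that argument.

Known ideas are credited where they are used. The appendix gives short proofs of two other principal results of [GI], Theorems 3.17 and 8.13. It is not needed for Theorem A.

The textbook facts are these.

**(F1)** The Koszul complex of a polynomial ring in $n$ variables resolves $k$. Its dual has cohomology $k$ in degree $n$ and zero elsewhere.

**(F2)** The global dimension of a connected graded algebra is the length of the minimal free resolution of $k$. If it is finite and the algebra is Noetherian, every finitely generated graded module has a finite resolution by finitely generated graded free modules.

**(F3)** A finite group with a Hall $\ell'$-subgroup for every prime $\ell$ is solvable (P. Hall). Maximal subgroups of a finite solvable group have prime-power index. Maximal subgroups of a finite $\ell$-group are normal. See [Is].

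## 2. Two lemmas

Comparing first coordinates in the braid relation gives
$$\lambda_x\lambda_y=\lambda_{x'}\lambda_{y'}\quad\text{whenever } r(x,y)=(x',y').\tag{2.1}$$
Thus $\lambda$ extends to a homomorphism $S\to\operatorname{Sym}(X)$, $u\mapsto\lambda_u$.

Reading all words backwards preserves our hypotheses, exchanges $\lambda$ and $\rho$, and replaces $S$ by its opposite. We call this *mirror symmetry*.

The first lemma is a form of the cyclic conditions of [GI04].

**Lemma 1.** *We have $r^{-1}(x,a)=(\rho_x^{-1}a,\lambda_a^{-1}x)$. In particular, (1) and (2) are equivalent. Moreover, for all $m\ge1$,*
$$(\lambda_x^ma)\,(\rho_ax)^m\;=\;x^ma\;=\;(\rho_x^{-m}a)\,(\lambda_a^{-1}x)^m\quad\text{in }S.\tag{2.2}$$

*Proof.* Suppose $r(b,y)=(x,a)$. Applying $\lambda_b\lambda_y=\lambda_x\lambda_a$ to $y$ gives $x=\lambda_x(\lambda_ay)$. Since $\lambda_xx=x$, we get $\lambda_ay=x$. With the mirror statement, this says
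$$\lambda_ay=\lambda_by=x,\qquad \rho_xb=\rho_yb=a,\tag{2.3}$$
which gives the formula for $r^{-1}$.

Now move $a$ to the left through $x^m$, one letter at a time. Using $r$, the first step replaces $a$ by $a'=\lambda_xa$ and leaves behind $\rho_ax$. By (2.3), applied to this step, $\rho_{a'}x=\rho_ax$. So every step leaves behind the same letter, proving the first equality.

Using $r^{-1}$, the first step replaces $a$ by $a'=\rho_x^{-1}a$ and leaves behind $\lambda_a^{-1}x=\lambda_{a'}^{-1}x$. This proves the second equality in the same way. ∎

The second lemma uses the standard change of coordinates of [GV, ESS, LYZ]. For a word $w=x_1\cdots x_m$, put
$$J(w)=(y_1,\dots,y_m),\qquad y_i=\lambda_{x_1\cdots x_{i-1}}x_i.$$
Solving successively for the $x_i$ shows that $J$ is a bijection of $X^m$. It fixes constant words.

Fix any order on $X$, and call $w$ *sorted* if $J(w)$ is weakly increasing. There are $\binom{n+m-1}m$ sorted words of length $m$. Let $e_x$ denote the standard basis vectors of $\mathbb N^X$.

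**Lemma 2.**

(a) *Every element of $S$ is represented by a sorted word.*

(b) *The subalgebra $C$ generated by the powers $x^p$, $x\in X$, is commutative, and $A$ is a finitely generated left $C$-module.*

(c) *If $r^2=\mathrm{id}$, then $\pi(w)=\sum_i e_{y_i}$ defines a degree-preserving bijection $S\to\mathbb N^X$, and*
$$\pi(uv)=\pi(u)+\lambda_u\pi(v).\tag{2.4}$$

*Proof.* Replace $(x_i,x_{i+1})$ by $r(x_i,x_{i+1})=(a,b)$, and put $g=\lambda_{x_1\cdots x_{i-1}}$. By (2.1), only coordinates $i$ and $i+1$ of $J(w)$ change. They change by
$$(gx_i,\ ga)\longmapsto(ga,\ g\lambda_ab).$$
So $y_{i+1}$ moves one place to the left. A representative with lexicographically least $J(w)$ is therefore sorted, proving (a).

If $r^2=\mathrm{id}$, then $\lambda_ab=x_i$, so the move just swaps the two coordinates. Hence $\pi$ is well defined and bijective. Formula (2.4) follows from the definition of $J$. This proves (c).

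For (b), formula (2.2) gives $x^pa=a(\rho_ax)^p$. Applying it $p$ times gives $x^pa^p=a^px^p$. If $w$ has length greater than $n(p-1)$, some letter $y$ occurs at least $p$ times in $J(w)$. Move these occurrences to the front, leftmost first. The resulting word begins with $y^p$. By induction on length, the words of length at most $n(p-1)$ generate $A$ over $C$. ∎

## 3. If $r$ is not involutive, every condition fails

Assume $r^2\ne\mathrm{id}$.

**Conditions (2) and (9)–(12).** By Lemma 1, (2) fails. So there are $a,x\in X$ for which $y=\rho_ax$ and $y'=\lambda_a^{-1}x$ are different. Formula (2.2) with $m=2$ violates (10). With $m=p$ it gives
$$ay^p=ay'^p,$$
which violates (9). No relation changes a constant word, so $y^p\ne y'^p$ in $S$. Hence (11) and (12) fail.

**Conditions (3), (4) and (8).** As in [JKV], we use the consequence $a^p(y^p-y'^p)=0$. It shows that $C$ is a proper quotient of a polynomial ring in $n$ variables. Thus $\dim C_{\le m}=O(m^{n-1})$, and Lemma 2(b) gives the same bound for $A$. So (8) fails. Since (4) ⇒ (3) ⇒ (8), so do (3) and (4).

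**Conditions (5) and (6).** The number $h_2$ counts the cycles of $r$ on $X^2$. The only fixed points are the $n$ pairs $(x,x)$, since $\lambda_xy=x$ forces $y=x$. Some cycle has length at least three, so
$$h_2<n+\frac{n^2-n}2=\binom{n+1}2.\tag{3.1}$$
Consequently, two different sorted words $u,v$ of length two are equal in $S$. Let $c$ be the largest letter, and put $b=\lambda_u^{-1}c=\lambda_v^{-1}c$. Then $ub$ and $vb$ are different sorted words that are equal in $S$. Lemma 2(a) gives $h_3<\binom{n+2}3$.

**Condition (7).** Let $V=kX$, and let $R=\operatorname{im}(1-r)\subseteq V\otimes V$ be the space of relations. By definition, $A^!_2$ is dual to $R$, and $A^!_3$ is dual to
$$K=(R\otimes V)\cap(V\otimes R).$$
Since $R\otimes V+V\otimes R$ has codimension $h_3$,
$$h^!_2=n^2-h_2,\qquad h^!_3=2nh^!_2-n^3+h_3.\tag{3.2}$$
These formulas hold for any quadratic algebra. By (3.1), $h^!_2>\binom n2$. The next proposition then gives $h^!_3>\frac n3\binom{n-1}2=\binom n3$, so (7) fails.

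**Proposition 3.** *Whether or not $r$ is involutive,* $\;3h^!_3\ge n(h^!_2-n+1)$.

*Proof.* The numbers $h_m$ count elements of $S$, so by (3.2) neither side depends on the field. Take $k=\mathbb R$, with the words as an orthonormal basis. Let $E$ be the orthogonal projection of $V\otimes V$ onto $R$, and put
$$T=(1-r_1+r_2r_1)(1\otimes E).$$
The braid relation gives the usual factorizations of the braided antisymmetrizer:
$$(1-r_1+r_2r_1)(1-r_2)=(1-r_1)(1-r_2+r_2r_1)=(1-r_2)(1-r_1+r_1r_2).$$
Since $1\otimes E$ and $1-r_2$ have the same image, the image of $T$ lies in $K$. Also $\|T\|\le3$. Therefore $\operatorname{tr}T\le3\dim K=3h^!_3$.

To compute the trace, we use the Markov property familiar from knot theory:
$$\operatorname{tr}\big(r_1(1\otimes M)\big)=\operatorname{tr}M\qquad\text{for all }M\in\operatorname{End}(V\otimes V).$$
It suffices to check this for the matrix unit sending $bc$ to $b'c'$. The left side counts the letters $x$ with $r_1(x,b',c')=(x,b,c)$. That equation holds exactly when $x=b'=b$ and $c'=c$, as required.

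Finally, $E(1-r)=1-r$ gives $Er=E-1+r$, and $\operatorname{tr}r=n$. Using cyclicity of the trace for the last term of $T$,
$$\operatorname{tr}T=n\operatorname{tr}E-\operatorname{tr}E+\operatorname{tr}(Er)=nh^!_2-n^2+n.\qquad∎$$

*Remark.* The proof of [GI, Proposition 4.8] identifies $h^!_3$ with the number of elements of $S$ of length three that have no representative $xxy$ or $xyy$. This can fail when $r$ is not involutive. In [GI, Example 3.13] there are no such elements, but $n=3$, $h_2=5$ and $h_3=7$, so $h^!_3=4$. Likewise, the inequality $h^!_3<\binom n3$ in [GI, Corollary 5.6(5)] must be reversed.

## 4. If $r$ is involutive, every conclusion holds

Assume $r^2=\mathrm{id}$. Lemma 1 gives (2). Lemma 2(c) gives (3), and hence (5), (6) and (8). Then (3.2) gives (7).

The vector $\pi(axx)=e_a+2e_{\lambda_ax}$ determines $a$ by reduction modulo 2, and then determines $x$. With mirror symmetry, this gives (10).

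For a monomial $c=\prod_x x^{pm_x}$, formula (2.4) gives $\pi(cu)=p\sum_x m_xe_x+\pi(u)$. Consequently:

> $(*)$ Each element of $S$ is uniquely $cu$, where $c$ is a monomial in the $x^p$ and every coordinate of $\pi(u)$ is less than $p$.

Thus $C$ is a polynomial ring in $n$ variables, and $A$ is a free left $C$-module of finite rank. So $A$ is left Noetherian, and by mirror symmetry right Noetherian.

### 4.1. Koszulity and regularity

Let $P=k[t_x:x\in X]$, and take its ordinary Koszul complex
$$F_i=P\otimes\Lambda^iV,\qquad \partial=\sum_x t_x\otimes\iota_x,$$
where $\iota_x$ is contraction with the linear form dual to $x$. By (2.4), the rule
$$u\cdot(f\otimes\xi)=t^{\pi(u)}\lambda_u(f)\otimes\lambda_u\xi$$
is an action of $S$. It commutes with $\partial$, because $\partial$ is $P$-linear and commutes with permutations of $X$.

We have $u\cdot(1\otimes\xi)=t^{\pi(u)}\otimes\lambda_u\xi$, and $\pi$ is bijective. So $F_i$ is the free $A$-module on $1\otimes\Lambda^iV$, which lies in degree $i$. By (F1), $F$ is a linear, hence minimal, free resolution of $k$ over $A$ of length $n$. Therefore **$A$ is Koszul of global dimension $n$**.

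Give $\Lambda^iV$ its standard bilinear form. It is invariant under permutations of $X$, and the adjoint of $\iota_x$ is $x\wedge(-)$. Use it to identify $\operatorname{Hom}_A(F_i,A)$ with $\Lambda^iV\otimes A$. Since
$$\partial(1\otimes\xi)=\sum_x x\cdot(1\otimes\lambda_x^{-1}\iota_x\xi),$$
the dual differential is
$$\partial^*(\eta\otimes u)=\sum_x(x\wedge\lambda_x\eta)\otimes xu.$$

Let $\pi':S\to\mathbb N^X$ be the mirror image of the bijection $\pi$. By (2) and the mirror of (2.4), $\pi'(xu)=\pi'(u)+e_y$, where $y=\lambda_u^{-1}x$. Also $\lambda_{xu}^{-1}(x\wedge\lambda_x\eta)=y\wedge\lambda_u^{-1}\eta$. Hence the linear bijection
$$\Lambda^iV\otimes A\to\Lambda^iV\otimes P,\qquad \eta\otimes u\mapsto\lambda_u^{-1}\eta\otimes t^{\pi'(u)},$$
turns $\partial^*$ into $\sum_y(y\wedge-)\otimes t_y$. This is the dual Koszul complex of $P$. By (F1), $\operatorname{Ext}^i_A(k,A)$ is $k$ for $i=n$ and zero otherwise. Mirror symmetry gives the same for right modules. So **$A$ is Artin–Schelter regular**.

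### 4.2. The domain property

We use the classical idea that finite free resolutions force ranks to be integers (compare [Wa, ATV]). By (F2) and (3), the Hilbert series $H_M$ of a finitely generated graded left $A$-module is an integer Laurent polynomial divided by $(1-z)^n$. So
$$\mu(M)=\lim_{z\to1^-}(1-z)^nH_M(z)$$
is an integer. It is additive in short exact sequences, and $\mu(A)=1$.

A nonzero graded left ideal $I$ contains a shifted copy of $C$, because $A$ is free over the domain $C$. Since $H_C(z)=(1-z^p)^{-n}$, we get $\mu(I)\ge p^{-n}>0$. Hence $\mu(I)\ge1$.

Suppose $fg=0$ with $f,g\ne0$. Taking top components, we may assume both are homogeneous. Then $Ag$ and the left annihilator of $g$ are nonzero graded left ideals, so
$$1=\mu(A)=\mu(Ag)+\mu(\operatorname{ann}g)\ge2.$$
This contradiction proves (12). Conditions (11) and (9) follow.

### 4.3. The order on $X$

**Lemma 4** (Rump's theorem [Ru]). *If $n>1$, the group generated by the $\lambda_x$ is not transitive on $X$.*

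The first paragraph of the proof is the solvability argument of [ESS], expressed through powers of generators (compare [GI04, LRV]).

*Proof.* By (2.4), the map $u\mapsto(\pi(u)\bmod p,\lambda_u)$ is a homomorphism from $S$ to the finite group $(\mathbb Z/p\mathbb Z)^X\rtimes\operatorname{Sym}(X)$. Its image is a subgroup $W$. By $(*)$, an element of $W$ is determined by its first component. For $q\mid p$, let $W_q$ be the subgroup generated by the images of the powers $x^q$. Since
$$\pi(ux^q)=\pi(u)+qe_{\lambda_ux},$$
the submonoid generated by these powers is mapped by $\pi$ onto $q\mathbb N^X$. Thus $|W_q|=(p/q)^n$, and $|W|=p^n$. For a prime $\ell$, write $p=\ell^jq$ with $\ell\nmid q$. Then $W_{\ell^j}$ is a Hall $\ell'$-subgroup and $W_q$ is a Sylow $\ell$-subgroup. By (F3), $W$ is solvable.

Suppose $W$ is transitive on $X$. Choose a maximal subgroup $M$ containing a point stabilizer, so that there is an equivariant map $X\to W/M$. The index of $M$ is a power of some prime $\ell$. The Sylow $\ell$-subgroup $L=W_q$ has index coprime to it, so $LM=W$ and $L$ is transitive on $W/M$. Each generator $x^q$ of $L$ fixes $x$, and hence fixes a point of $W/M$. So $L$ is generated by the $L$-conjugates of its proper subgroup $L\cap M$. But these all lie in any maximal subgroup of $L$ containing $L\cap M$, since such a subgroup is normal. This is a contradiction. ∎

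We now show by induction on $n$ that $X$ has an order such that
$$x>y,\quad r(x,y)=(x',y')\quad\Longrightarrow\quad x'<x\ \text{ and }\ x'<y'.$$
There is nothing to prove for $n=1$. Otherwise, Lemma 4 gives $X=Y\sqcup Z$ with both parts nonempty and invariant under all $\lambda_x$, and hence under all $\rho_x=\lambda_x^{-1}$. Thus $r$ preserves $Y^2$ and $Z^2$ and maps $Z\times Y$ onto $Y\times Z$. Order each part by induction, and put $Y$ before $Z$.

For this order, $r$ maps the $\binom n2$ decreasing pairs bijectively onto the increasing pairs. Since $r$ is involutive, these give all the defining relations. Rewriting a decreasing pair lowers a word lexicographically, so the ordered monomials span $A$. By (3), they form a basis. This proves (4) and the PBW property, and completes the proof of Theorem A. ∎

## Appendix. Two other theorems of [GI]

### Without assuming the braid relation

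**Theorem B** ([GI, Theorem 3.17]). *Let $r$ be a nondegenerate square-free bijection of $X^2$, where $|X|=n$. The following are equivalent, and they imply all conclusions of Theorem A.*

- (i) $r$ is involutive and braided.
- (ii) $A$ is a binomial skew polynomial ring.
- (iii) For some order on $X$, the ordered monomials form a basis of $A$.
- (iv) $A$ has Hilbert series $(1-z)^{-n}$.
- (v) $h_2=\binom{n+1}2$ and $h_3=\binom{n+2}3$.
- (vi) $h^!_2=\binom n2$ and $h^!_3=\binom n3$.
- (vii) $A$ is PBW and Artin–Schelter regular.
- (viii) $A$ is PBW and has at least two of these properties: polynomial growth, finite global dimension, $\dim R=\binom n2$.

*Proof.* By Theorem A, (i) implies the rest. Clearly (ii) ⇒ (iii) ⇒ (iv) ⇒ (v) and (vii) ⇒ (viii). Formula (3.2) gives (v) ⇔ (vi). The two remaining steps condense counting arguments from [GI12] and [GV].

*(viii) ⇒ (iv).* Let $\Gamma$ be the directed graph on $X$ whose edges are the normal words of length two. Its complement $\Gamma'$ has $\dim R$ edges. For a PBW algebra, the walks in $\Gamma$ give a basis of $A$, and those in $\Gamma'$ give a basis of $\operatorname{Ext}_A(k,k)$ [PP, Chapter 4].

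Finite global dimension makes $\Gamma'$ acyclic, so $\dim R\le\binom n2$. Polynomial growth makes distinct cycles of $\Gamma$ disjoint. Then $\Gamma$ has at most $n$ edges on cycles, and its other edges form an acyclic graph, so $\dim R\ge\binom n2$.

Under (viii), at least one of these two bounds applies and is an equality. In either case the acyclic graph involved has $\binom n2$ edges, and $\Gamma$ is the graph of a total order $\le$. Counting its walks gives (iv).

*(v) ⇒ (i).* The count (3.1) did not use the braid relation, so $r^2=\mathrm{id}$. Draw the involutions $r_1,r_2$ as a graph on $X^3$. It has $h_3$ components. Each is either a path with a loop at each end, carrying one cycle of $r_1r_2$, or an even circuit, carrying two. There are $2n^2$ loops, hence $n^2$ paths. So the number of cycles of $r_1r_2$ is
$$2h_3-n^2=n+(n^3-n)/3.$$
If $(r_1r_2)^2$ fixes $abc$, then $r_1r_2(abc)=r_2r_1(abc)$. Comparing first letters gives $\lambda_bc=b$, so $c=b$. By mirror symmetry, $a=b$. Thus, apart from the $n$ constant words, all cycles have length at least three. The count forces length exactly three. Hence $(r_1r_2)^3=\mathrm{id}$, which is the braid relation. ∎

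### Generalized strong twisted unions

Let $(Z,r)$ be a nondegenerate braided set, not necessarily finite or square-free. Let $U$ be its monoid or its group. The braiding $(u,v)\mapsto({}^uv,u^v)$ of $U$ constructed in [GM, LYZ] consists of a left and a right action. They extend $\lambda$ and $\rho$, fix $1$, and satisfy
$${}^u(ab)={}^ua\cdot{}^{u^a}b,\qquad (uv)^a=u^{{}^va}\cdot v^a.\tag{A.1}$$
In the group case it follows that
$${}^u(a^{-1})=\big({}^{u^{a^{-1}}}a\big)^{-1},\qquad (v^{-1})^a=\big(v^{{}^{v^{-1}}a}\big)^{-1}.\tag{A.2}$$

Suppose $Z=X\sqcup Y$ is a *generalized strong twisted union*. This means that both actions preserve $X$ and $Y$, and that
$${}^{u^b}a={}^ua,\qquad a^{{}^bu}=a^u,\qquad {}^{a^v}u={}^au,\qquad u^{{}^va}=u^a\tag{A.3}$$
for all $a,b\in X$ and $u,v\in Y$. Let $U_X,U_Y$ be the submonoids, or subgroups, generated by $X$ and $Y$. In the monoid case these are the monoids of the two subsolutions, since $r^{\pm1}$ preserves $X^2$ and $Y^2$.

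**Theorem C** ([GI, Theorem 8.13], without its 2-cancellativity and injectivity hypotheses). *Both actions preserve $U_X$ and $U_Y$, and (A.3) holds for all $a,b\in U_X$ and $u,v\in U_Y$.*

*Proof.* Invariance follows from (A.1) and (A.2). Let $\varphi:U\to\operatorname{Sym}(X)$ be the left action on $X$. Consider the set of $u\in U_Y$ such that $\varphi(u^b)=\varphi(u)$ for all $b\in U_X$. It contains $Y$, by the first identity of (A.3) for letters. By (A.1) and (A.2), it is closed under products and, in the group case, inverses. So it is all of $U_Y$.

The same formulas now show that $u\in U_Y$ acts on a word in $X$, or in $X^{\pm1}$, by applying $\varphi(u)$ to each letter. Hence ${}^{u^b}a={}^ua$. The other three identities follow by mirror symmetry and by exchanging $X$ and $Y$. ∎
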